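\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\E}{\mathrm{E}}
\newcommand{\Prob}{\mathrm{P}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Wg}{\operatorname{Wg}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Partial Transposes of a Haar Unitary]{A Short Proof of Asymptotic
Freeness\\[5pt] for Partial Transposes of a Haar Unitary Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mingo, Popa and Szpojankowski proved that partial transposes of a Haar unitary
matrix, with arbitrary block sizes, are asymptotically $*$-free exactly when
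any two of them agree on a vanishing proportion of positions. We derive this
theorem directly from the Weingarten formula, using one inequality and one
exact factorization. The same argument gives the limit distributions and the
free decomposition of a partial transpose along its block diagonals.
\end{abstract}

\maketitle

\section{Introduction}

Let $U$ be an $M\times M$ Haar unitary random matrix. Each factorization $M=bd$
cuts $U$ into $b^2$ blocks of size $d\times d$ and gives two partial
transposes: one can transpose inside every block, or transpose the array of
blocks. Mingo, Popa and Szpojankowski \cite[\S 3.3]{mps} determined when
several such matrices, all made from the same $U$, are asymptotically $*$-free.
This happens if and only if any two of the underlying entry permutations agree
at $o(M^2)$ positions. The same criterion had been found for Wishart matrices
by Mingo and Popa \cite{mp2}. The purpose of this paper is to give a short
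proof of the theorem of \cite{mps}, for all the block sizes allowed there.

The proof in \cite{mps} rests on three preparations: the analysis of pairs of
pairings in \cite[\S 3]{mps1}, the counting results for partial transposes in
\cite[Theorem 3.2]{mp2}, and a computation with operator-valued cumulants in
the Brown algebra. It then goes through the surviving pairings and the growth
regimes of $b$ and $d$. The later papers \cite{mp3,py,np} treat other ensembles
or more tensor factors, but their partial transposes refer to a common tensor
decomposition. We know of no other proof for unrelated block sizes.

None of the three preparations is needed below. We quote only the Weingarten
formula with its leading term and the basic facts about free cumulants. The
saving comes from three observations. First, a partial transpose has an
additive form, and this replaces the arithmetic of block sizes by the fact that
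a sum of squares dominates each of its terms (Lemma \ref{lem:adjacent}).
Second, a single estimate disposes of crossing terms and mixed terms together
(Lemma \ref{lem:small}). Third, an interval on which only one partial transpose
occurs factors out exactly, however it is contracted (Lemma \ref{lem:remove}).
Thus the leading terms need not be classified, nor the limit distributions
known, in advance.

Several ingredients are borrowed. Counting indices from left to right, with the
last factor of each block determined by the others, is the method of
\cite[Lemma 3.2]{mps1}. The events in Lemma \ref{lem:adjacent} are those of
conditions ($\mathfrak c$.1)--($\mathfrak c$.3) in \cite[\S 2]{mp2}. Induction
by removal of an interval is standard and is also used in \cite{mps}. The cycle
count in Lemma \ref{lem:cycle} is the usual one for a single partial transpose;
see \cite{au,bn}.

\begin{notation}
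We write $[m]=\{1,\dots,m\}$, and $\tr$ for the normalized trace. Rows and
columns are indexed by $I=\{0,\dots,M-1\}$. If $M=bd$, each element of $I$ is
uniquely of the form $\la\alpha,\beta\ra=d\alpha+\beta$ with $0\le\alpha<b$ and
$0\le\beta<d$. The \emph{right} and \emph{left partial transposes} are the
permutations of $I^2$ given by
\begin{align*}
\Gamma^{(1)}_{b,d}\big(\la\alpha,\beta\ra,\la\alpha',\beta'\ra\big)
 &=\big(\la\alpha,\beta'\ra,\la\alpha',\beta\ra\big),\\
\Gamma^{(-1)}_{b,d}\big(\la\alpha,\beta\ra,\la\alpha',\beta'\ra\big)
 &=\big(\la\alpha',\beta\ra,\la\alpha,\beta'\ra\big).
\end{align*}
If $\tau$ is one of these maps, the matrix $A^\tau$ has entries
$[A^\tau]_{i,j}=[A]_{\tau(i,j)}$. Since $\tau$ commutes with
$(i,j)\mapsto(j,i)$, we have $(A^\tau)^*=(A^*)^\tau$. For a permutation
$\sigma$, the number of cycles is $\#(\sigma)$, and by a \emph{cycle} of
$\sigma$ we mean the underlying set. The signed Catalan numbers are
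$c_r=\frac{(-1)^{r-1}}{r}\binom{2r-2}{r-1}$.
\end{notation}

In Section 2 we write a mixed moment as a weighted sum over permutations and
evaluate the weights. In Section 3 we deduce the main result, Theorem
\ref{thm:main}, and then the diagonal decomposition of \cite[\S 2]{mps}.

\section{Mixed moments of partial transposes\\[2pt] as sums over permutations}

\subsection{Framework and an estimate for two partial transposes}

We work under the hypotheses of \cite[\S 3.3]{mps}. Fix $n$ and a sequence
$M_N\to\infty$. For each $s\in[n]$ fix a sign $\vartheta_s\in\{1,-1\}$ and
non-decreasing sequences of positive integers $(b_{s,N})_N$, $(d_{s,N})_N$ with
$b_{s,N}d_{s,N}=M_N$. All limits are taken as $N\to\infty$, and the index $N$
is suppressed. Put
\[
\tau_s=\Gamma^{(\vartheta_s)}_{b_s,d_s},\qquad X_s=U^{\tau_s},\qquad
\rho_{st}=\frac{|\{(i,j)\in I^2:\tau_s(i,j)=\tau_t(i,j)\}|}{M^2}.
\]
The matrices $X_1,\dots,X_n$ are \emph{asymptotically $*$-free} if their joint
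$*$-moments with respect to $\E\circ\tr$ converge to those of a $*$-free
family.

Let $h_s(i)$ be the part of $i=d_s\alpha+\beta$ that $\tau_s$ exchanges, namely
$\beta$ if $\vartheta_s=1$ and $d_s\alpha$ if $\vartheta_s=-1$. With ordinary
addition of integers,
\begin{equation}\label{eq:additive}
\tau_s(i,j)=\big(i-h_s(i)+h_s(j),\ j-h_s(j)+h_s(i)\big).
\end{equation}

\begin{lemma}\label{lem:adjacent}
Let $i,j,i'$ be independent and uniform on $I$, and put $(x,y)=\tau_s(i,j)$ and
$(x',y')=\tau_t(j,i')$. Each of the events $\{y=x'\}$ and $\{y'=x\}$ has
probability at most $\sqrt{\rho_{st}}$, and their intersection has probability
$\rho_{st}/M$.
\end{lemma}

\begin{proof}
Let $D=h_s-h_t$. By \eqref{eq:additive}, $\tau_s(i,j)=\tau_t(i,j)$ if and only
if $D(i)=D(j)$. Hence
\[
\rho_{st}=\Prob\big(D(i)=D(j)\big)=\sum_{\xi\in\bZ}\Prob\big(D(j)=\xi\big)^2,
\]
so $D(j)$ takes each value with probability at most $\sqrt{\rho_{st}}$. Again
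by \eqref{eq:additive},
\[
x'-y=D(j)+h_t(i')-h_s(i),\qquad x-y'=(x'-y)+(i-i').
\]
Once $i$ and $i'$ are given, each of the two events prescribes the value of
$D(j)$. This proves the first claim. Both events occur if and only if $i'=i$
and $D(j)=D(i)$, which proves the second.
\end{proof}

\subsection{On the Weingarten formula}

We use the following result of Collins and Collins--\'Sniady \cite{co,cs}; see
also \cite[Lecture 23]{ns}. For $U=(u_{ij})$ and $M\ge r$,
\[
\E\Big(\prod_{k=1}^r u_{i_kj_k}\overline{u_{i'_kj'_k}}\Big)
=\sum_{\mu,\nu\in S_r}\Wg_M(\mu^{-1}\nu)
\prod_{k=1}^r\delta_{i_k,i'_{\mu(k)}}\delta_{j_k,j'_{\nu(k)}},
\]
where
$\Wg_M(\pi)=M^{\#(\pi)-2r}\big(\prod_C c_{|C|}+O(M^{-2})\big)$, the product
being over the cycles of $\pi$. A monomial with unequal numbers of conjugated
and unconjugated entries has expectation zero.

It is convenient to merge $\mu$ and $\nu$ into one permutation. For
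$\epsilon\in\{1,*\}^m$, let $S^\epsilon_m$ be the set of $\sigma\in S_m$ such
that $\epsilon_{\sigma(k)}\ne\epsilon_k$ for all $k$. Then, for $M\ge m$,
\begin{equation}\label{eq:wg}
\E\Big(\prod_{k=1}^m[U^{\epsilon_k}]_{x_k,y_k}\Big)
=\sum_{\sigma\in S_m^\epsilon}M^{\#(\sigma)-m}\,w(\sigma)
\prod_{k=1}^m\delta_{y_k,x_{\sigma(k)}},
\end{equation}
where $w(\sigma)$ does not depend on the indices and
\begin{equation}\label{eq:w}
w(\sigma)=\prod_{C\text{ cycle of }\sigma}c_{|C|/2}+O(M^{-2}).
\end{equation}
Indeed, $[U^*]_{x,y}=\overline{u_{yx}}$, so the Weingarten sum runs over pairs
of bijections $\mu,\nu:\epsilon^{-1}(1)\to\epsilon^{-1}(*)$, with the
conditions $x_k=y_{\mu(k)}$ and $y_k=x_{\nu(k)}$. Let $\sigma$ equal $\nu$ on
$\epsilon^{-1}(1)$ and $\mu^{-1}$ on $\epsilon^{-1}(*)$. Every element of
$S_m^\epsilon$ arises once in this way. Moreover $\mu^{-1}\nu$ is the
restriction of $\sigma^2$ to $\epsilon^{-1}(1)$, so its cycles correspond to
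those of $\sigma$ and are half as long.

\subsection{The weight of a permutation}

Fix $s_1,\dots,s_m\in[n]$ and call $s_k$ the \emph{colour} of $k$. Let
$i_0,i_1,\dots,i_m$ be independent and uniform on $I$, and put
\[
(x_k,y_k)=\tau_{s_k}(i_{k-1},i_k),\qquad k\in[m].
\]

\begin{definition}
Given $\sigma\in S_m$ and $C\subseteq[m]$, let $\Omega_C$ be the event that
$y_k=x_{\sigma(k)}$ for all $k\in C$. The \emph{weight} of $\sigma$ is
\[
T(\sigma)=M^{\#(\sigma)}\,\Prob\big(\Omega_{[m]}\cap\{i_0=i_m\}\big).
\]
The empty permutation has weight $1$. If $C$ is a union of cycles of $\sigma$,
then $T(\sigma|_C)$ is computed after renumbering $C$ as $1,\dots,|C|$ in
increasing order, each element keeping its colour. A \emph{run} is a non-empty
set of consecutive elements of $[m]$ that all have the same colour.
\end{definition}

Expanding the trace and applying \eqref{eq:wg} gives
\begin{equation}\label{eq:moment}
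\E\circ\tr\big(X_{s_1}^{\epsilon_1}\cdots X_{s_m}^{\epsilon_m}\big)
=\sum_{\sigma\in S_m^\epsilon}w(\sigma)\,T(\sigma).
\end{equation}
Here the factor $M^{-1}$ from $\tr$ and the factor $M^{-m}$ from \eqref{eq:wg}
turn the number of solutions $(i_0,\dots,i_m)$ into a probability.

Let $\eta$ be the largest of $1/M$ and the numbers $\sqrt{\rho_{st}}$ with
$s\ne t$. If $k\ne l$ and $\{k,l\}$ is not a run, then
\begin{equation}\label{eq:link}
\Prob(y_k=x_l)\le\eta,\qquad \Prob(y_k=x_l,\ y_l=x_k)\le\eta/M.
\end{equation}
For $|k-l|=1$ this follows from Lemma \ref{lem:adjacent}. For $|k-l|\ge2$ it
holds because $(x_k,y_k)$ and $(x_l,y_l)$ are independent and uniform on $I^2$.

\begin{lemma}\label{lem:small}
If $m\ge1$ and no cycle of $\sigma\in S_m$ is a run, then $T(\sigma)\le\eta$.
\end{lemma}

\begin{proof}
Let $C$ be a cycle of $\sigma$. Singletons are runs, so $|C|\ge2$. Let $e$ be
$\max C$ or $\min C$, and call $i_e$, respectively $i_{e-1}$, the \emph{outer
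index} of $e$. It enters none of the pairs $(x_k,y_k)$ with
$k\in C\setminus\{e\}$. On $\Omega_C$ we have
\[
\tau_{s_e}(i_{e-1},i_e)=(y_{\sigma^{-1}(e)},\,x_{\sigma(e)}),
\]
and $\tau_{s_e}$ is injective. So when all the other indices are fixed,
$\Omega_C$ holds for at most one value of the outer index. Therefore
\begin{equation}\label{eq:outer}
\Prob(\Omega_C\cap F)\le\Prob(F)/M
\end{equation}
for every event $F$ that does not involve the outer index of $e$.

We claim that $\Prob(\Omega_C)\le\eta/M$. If $|C|=2$, this is the second
inequality in \eqref{eq:link}. If $|C|\ge3$, the sets $C\setminus\{\max C\}$
and $C\setminus\{\min C\}$ intersect and have union $C$, so they are not both
runs. Choose $e$ so that $C\setminus\{e\}$ is not a run, and list this set as
$\sigma(e),\sigma^2(e),\dots,\sigma^{|C|-1}(e)$. If every two successive terms
formed a run, so would the whole list. Hence some two successive terms
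$k,\sigma(k)$ do not. The event $F=\{y_k=x_{\sigma(k)}\}$ contains $\Omega_C$,
does not involve the outer index of $e$, and has probability at most $\eta$ by
\eqref{eq:link}. Now \eqref{eq:outer} gives the claim.

Finally, list the cycles as $C_1,C_2,\dots$ in increasing order of their
maxima. For $j\ge2$ the event $\Omega_{C_1}\cap\dots\cap\Omega_{C_{j-1}}$ does
not involve $i_{\max C_j}$. Applying the claim to $C_1$ and \eqref{eq:outer} to
each later cycle, we get $\Prob(\Omega_{[m]})\le\eta M^{-\#(\sigma)}$.
\end{proof}

The next two lemmas concern factors of a single colour $s$. For these we write
$i_k=\la\alpha_k,\beta_k\ra$ with respect to $M=b_sd_s$. If $s_k=s$ and
$\vartheta_s=1$, then
\begin{equation}\label{eq:coords}
x_k=\la\alpha_{k-1},\beta_k\ra,\qquad y_k=\la\alpha_k,\beta_{k-1}\ra.
\end{equation}
If $\vartheta_s=-1$, the two right-hand sides are interchanged.

\begin{lemma}\label{lem:remove}
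If a cycle $C$ of $\sigma\in S_m$ is a run, then
\[
T(\sigma)=T(\sigma|_C)\,T(\sigma|_{[m]\setminus C}).
\]
\end{lemma}

\begin{proof}
Let $C=\{p+1,\dots,q\}$ have colour $s$, and identify $I$ with the group
$\bZ_{b_s}\times\bZ_{d_s}$ through the coordinates $\alpha,\beta$. On
$\Omega_C$ the $y_k$, $k\in C$, are a rearrangement of the $x_k$, $k\in C$. By
\eqref{eq:coords} the following sum telescopes:
\[
0=\sum_{k\in C}(x_k-y_k)=\pm(\alpha_p-\alpha_q,\ \beta_q-\beta_p).
\]
Thus $\Omega_C$ forces $i_p=i_q$. Adding one group element to all of
$i_p,\dots,i_q$ adds it to all $x_k,y_k$ with $k\in C$, and so preserves
$\Omega_C$. Hence $\Prob(\Omega_C\mid i_p=i_q=i)$ is the same for all $i\in I$,
and its value is $\Prob(\Omega_C\mid i_p=i_q)=T(\sigma|_C)$.

The event $\Omega_C$ involves only $i_p,\dots,i_q$, while
$F=\Omega_{[m]\setminus C}\cap\{i_0=i_m\}$ does not involve
$i_{p+1},\dots,i_{q-1}$. Averaging first over the latter indices gives
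\[
\Prob(\Omega_C\cap F)=T(\sigma|_C)\,\Prob(F\cap\{i_p=i_q\})
=M^{-1}\,T(\sigma|_C)\,\Prob(F\mid i_p=i_q).
\]
Conditioning on $i_p=i_q$ merges these two indices and leaves
$i_0,\dots,i_p,\allowbreak i_{q+1},\dots,i_m$ independent and uniform. So
$M^{\#(\sigma)-1}\Prob(F\mid i_p=i_q)=T(\sigma|_{[m]\setminus C})$, and the
lemma follows.
\end{proof}

\begin{lemma}\label{lem:cycle}
Suppose that all of $[m]$ has colour $s$ and that $\zeta\in S_m$ has one cycle.
With $\gamma=(1,2,\dots,m)$,
\[
T(\zeta)=b_s^{\,\#(\gamma^{-\vartheta_s}\zeta)-m}\,
d_s^{\,\#(\gamma^{\vartheta_s}\zeta)-m}\le1.
\]
\end{lemma}

\begin{proof}
Read subscripts modulo $m$. Then $M^mT(\zeta)$ is the number of
$(i_1,\dots,i_m)$ with $y_k=x_{\zeta(k)}$ for all $k$. For $\vartheta_s=1$
these equations are $\alpha_k=\alpha_{\zeta(k)-1}$ and
$\beta_{k-1}=\beta_{\zeta(k)}$, by \eqref{eq:coords}. They say that $\alpha$ is
constant on the cycles of $\gamma^{-1}\zeta$ and that $\beta$ is constant on
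those of $\zeta\gamma$, a conjugate of $\gamma\zeta$. For $\vartheta_s=-1$ the
roles of $\alpha$ and $\beta$ are interchanged.
\end{proof}

\section{Asymptotic freeness and limit distributions}

\subsection{Main results}

We recall from \cite[Lectures 11 and 15]{ns} that the free cumulants of a
non-commutative distribution $\varphi$ are uniquely determined by
\[
\varphi(z_1\cdots z_m)=\sum_{\pi\in NC(m)}\ \prod_{B\in\pi}
\kappa_{|B|}(z_k:k\in B),
\]
where $NC(m)$ is the set of non-crossing partitions of $[m]$. A family is
$*$-free if and only if every cumulant in its members and their adjoints that
involves two different members vanishes. An element $z$ is \emph{$R$-diagonal
with determining sequence} $(a_r)_{r\ge1}$ if both alternating cumulants of
length $2r$ in $z,z^*$ equal $a_r$ and all its other $*$-cumulants vanish. A
Haar unitary has determining sequence $(c_r)_r$.

Necessity of the criterion is a second moment computation, as in \cite{mps}.

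\begin{proposition}\label{prop:necessary}
If $s\ne t$ and $X_s,X_t$ are asymptotically $*$-free, then $\rho_{st}\to0$.
\end{proposition}

\begin{proof}
The entries of $U$ are centred and orthogonal, with variance $1/M$. So
$\E\circ\tr(X_s)=0$ and
\[
\E\circ\tr(X_sX_t^*)=\frac1M\sum_{i,j}
\E\big(u_{\tau_s(i,j)}\overline{u_{\tau_t(i,j)}}\big)=\rho_{st}.
\]
Asymptotic freeness forces this moment to tend to $0$.
\end{proof}

\begin{theorem}\label{thm:main}
The matrices $U^{\tau_1},\dots,U^{\tau_n}$ are asymptotically $*$-free if and
only if $\rho_{st}\to0$ for all $s\ne t$. The limit of $U^{\tau_s}$ is
$R$-diagonal with determining sequence $(c_r\lambda_s^{2r-2})_{r}$, where
$\lambda_s=\lim1/\min(b_s,d_s)$ and $0^0=1$.
\end{theorem}

\begin{proof}
In view of Proposition \ref{prop:necessary}, assume that $\rho_{st}\to0$ for
all $s\ne t$, so that $\eta\to0$. For a single partial transpose this
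assumption is empty.

Given $\sigma\in S_m^\epsilon$, remove a cycle that is a run, renumber, and
repeat for as long as possible. Every non-crossing partition has an interval
block, and inserting an interval block creates no crossing. So the process
exhausts $[m]$ exactly when the cycles of $\sigma$ are monochromatic and form a
non-crossing partition. In that case Lemma \ref{lem:remove} gives
$T(\sigma)=\prod_CT(\sigma|_C)$, the product being over all cycles. Otherwise
$T(\sigma)\le\eta$, because the removed cycles have weight at most $1$ by Lemma
\ref{lem:cycle}, and what remains has weight at most $\eta$ by Lemma
\ref{lem:small}.

Group the permutations in \eqref{eq:moment} by their partition into cycles.
Using \eqref{eq:w}, we obtain
\begin{equation}\label{eq:nc}
\E\circ\tr\big(X_{s_1}^{\epsilon_1}\cdots X_{s_m}^{\epsilon_m}\big)
=\sum_{\pi\in NC(m)}\ \prod_{B\in\pi}K(B)+O(\eta),
\end{equation}
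with an implied constant depending only on $m$. Here $K(B)=0$ unless $B$ is
monochromatic and of even size $2r$. In that case
$K(B)=c_r\sum_\zeta T(\zeta)$, where $\zeta$ runs over the permutations of $B$
with one cycle and with $\epsilon_{\zeta(k)}\ne\epsilon_k$ for all $k$.

Let such a $B$ have colour $s$, and renumber it as $[2r]$. By monotonicity, at
least one of $b_s,d_s$ tends to infinity; choose one that does. The
corresponding factor in Lemma \ref{lem:cycle} tends to $0$ for all $\zeta$ but
one, which is $\gamma$ or $\gamma^{-1}$. For this $\zeta$ that factor equals
$1$ and the other factor has exponent $\#(\gamma^2)-2r=2-2r$, so
$T(\zeta)\to\lambda_s^{2r-2}$. This $\zeta$ occurs in the sum exactly when
$\epsilon$ alternates along $B$. Thus $K(B)$ tends to $c_r\lambda_s^{2r-2}$ if
$\epsilon$ alternates along $B$, and to $0$ if it does not.

Hence all joint $*$-moments converge, and \eqref{eq:nc} becomes the
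moment--cumulant formula of the limit. Its free cumulants are the numbers
$\lim K(B)$. The mixed ones vanish, and the others are as stated.
\end{proof}

Comparing cumulants shows that the limit of $U^{\tau_s}$ is circular if
$\lambda_s=0$. If $\lambda_s=1/b$, it has the $*$-distribution of
$b^{-1}(u_1+\dots+u_{b^2})$, where the $u_j$ are $*$-free Haar unitaries. This
recovers the distributions found in \cite[\S 5]{mps1} and
\cite[Theorem 16]{mps}. The two corollaries that end \cite{mps} also follow.

\begin{corollary}
Each $U^{\tau_s}$ is asymptotically $*$-free from its transpose. If
$b_s\to\infty$ and $d_s\to\infty$, then $U$, $U^T$, $U^{\tau_s}$ and
$(U^{\tau_s})^T$ are asymptotically $*$-free.
\end{corollary}

\begin{proof}
The four matrices come from $\Gamma^{(\pm1)}_{M,1}$ and
$\Gamma^{(\pm1)}_{b_s,d_s}$. A left and a right partial transpose with the same
block sizes agree at $(i,j)$ only when $i=j$, a proportion $1/M$ of the
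positions. Each of the other four pairs agrees exactly when $i$ and $j$ share
one specified coordinate, $\alpha$ or $\beta$. The proportion is then $1/b_s$
or $1/d_s$.
\end{proof}

\subsection{Decomposition along block diagonals}

Fix $b$, let $d\to\infty$, and put $X=U^{\Gamma^{(-1)}_{b,d}}$. For
$a\in\bZ_b$, let $V_a$ be obtained from $X$ by keeping the blocks in positions
$(\alpha,\alpha+a)$, $\alpha\in\bZ_b$, and replacing the others by $0$. Then
$X=V_0+\dots+V_{b-1}$. The blocks of $U$ converge in joint $*$-distribution to
the generators of the Brown algebra with its free product trace \cite{cu}, so
the next statement is the matrix form of \cite[Theorem 15]{mps}. Related
decompositions are studied in \cite{am,az}.

\begin{theorem}
The matrices $V_0,\dots,V_{b-1}$ are asymptotically $*$-free. The limit of each
is $R$-diagonal with determining sequence $(c_rb^{1-2r})_r$.
\end{theorem}

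\begin{proof}
There is only one colour, so $\eta=1/M$. The moment
$\E\circ\tr(V_{a_1}^{\epsilon_1}\cdots V_{a_m}^{\epsilon_m})$ is given by
\eqref{eq:moment} with $T$ replaced by a weight $T'\le T$, obtained by adding
to the event $\Omega_C$, for each $k\in C$, the condition
\begin{equation}\label{eq:mask}
\alpha_k-\alpha_{k-1}\equiv
\begin{cases}\ \ a_k&\text{if }\epsilon_k=1\\-a_k&\text{if }\epsilon_k=*\end{cases}
\pmod b.
\end{equation}
The upper bounds in Lemmas \ref{lem:small} and \ref{lem:cycle} hold for $T'$
because $T'\le T$. Condition \eqref{eq:mask} involves only $i_{k-1}$ and $i_k$
and is unchanged when both are translated by the same element of
$\bZ_b\times\bZ_d$. So the proof of Lemma \ref{lem:remove} applies to $T'$,
each $k$ keeping its $a_k$ and $\epsilon_k$ under renumbering. Consequently
\eqref{eq:nc} holds for this moment, with $T'$ in the definition of $K(B)$.

Renumber a block $B$ of size $2r$ as $[2r]$. By Lemma \ref{lem:cycle}, only
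$\zeta=\gamma$ can contribute to $\lim K(B)$, and it occurs only if $\epsilon$
alternates. For $\zeta=\gamma$ the equations $y_k=x_{k+1}$ leave the $\beta_k$
free and say that $\alpha_{k-1}=\alpha_{k+1}$, with subscripts modulo $2r$.
Since $\epsilon$ alternates, this is compatible with \eqref{eq:mask} exactly
when $a_1=\dots=a_{2r}$. In that case there are $b$ solutions $\alpha$, one for
each value of $\alpha_0$, and $T'(\gamma)=M^{-2r}\,b\,d^{2r}=b^{1-2r}$. So the
mixed cumulants of the limit vanish, and the others are as stated.
\end{proof}

\end{document}
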